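\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Wick}[1]{{:}#1{:}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{A short proof of ergodicity for the Anderson $\Phi^4_2$ model}
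\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eulry and Mouzard proved that the $\Phi^4_2$ dynamics driven by the Anderson Hamiltonian on the torus is global and strong Feller, and that it converges exponentially fast in total variation to a unique invariant measure, uniformly in the initial condition. We derive these results from two estimates on the mild formulation. The first is an $L^\infty$ bound independent of the initial condition, obtained by adding a large mass to both sides of the equation. The second bounds the relative entropy of two transition probabilities, and is obtained by sliding the initial condition from one point to the other while time runs. The proof needs no paracontrolled ansatz, energy estimate, support theorem or compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Langevin dynamics
\begin{equation}\label{SQE}
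\partial_tu+\HH u+\Wick{u^3}=\sqrt2\,\zeta
\end{equation}
on $\T^2$, where $\zeta$ is a spacetime white noise and $\HH=-\Delta+\xi$ is the Anderson Hamiltonian built on an independent space white noise $\xi$. A typical realization of $\xi$ is fixed throughout and, as usual, a constant is added to $\HH$ to make it positive. Eulry, Mouzard and Robert \cite{EMR24} solved \eqref{SQE} locally in time, and globally for almost every initial condition under the Gibbs measure. Eulry and Mouzard \cite{EM25} then showed that, for small $\eps>0$, every $\phi\in\CC^{-\eps}$ gives a global solution, that the solutions form a strong Feller Markov process, and that its semigroup $(P_t)_{t\ge0}$ has a unique invariant probability measure $\mu$. Their main result is the bound
\begin{equation}\label{main}
\|P_t^*\delta_\phi-\mu\|_{\TV}\le(1-\lambda)^{\lfloor t/t_0\rfloor}\|\delta_\phi-\mu\|_{\TV},
\end{equation}
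where $\lambda\in(0,1)$ and $t_0>0$ do not depend on $\phi$. We give a short proof of all these statements, valid for every $\eps<\frac23$ and every $t_0>0$. We use no result of \cite{EM25} or \cite{EMR24} and, like \cite{EM25}, neither reversibility nor the Gibbs measure.

\medskip

For the Laplacian, Da Prato and Debussche \cite{DD03} constructed solutions by subtracting the solution of the linear equation. Mourrat and Weber \cite{MW17} made them global with $L^p$ energy estimates, and R\"ockner, Zhu and Zhu \cite{RZZ17} proved ergodicity by asymptotic coupling. Tsatsoulis and Weber \cite{TW18} obtained exponential mixing in total variation from three ingredients: a bound independent of the initial condition, the strong Feller property, and a support theorem. General versions of the last two are proved in \cite{HM18,HS22}. The argument of \cite{EM25} follows this plan, with additional work at each step. The energy estimate is performed on a paracontrolled remainder, as for $\Phi^4_3$ in \cite{MW17a}. The strong Feller property comes from a Bismut--Elworthy--Li formula for a Feynman--Kac perturbation of a truncated dynamics. The support theorem is replaced by a small ball estimate for the Wick powers and a relaxation argument. More recently, Chen and Yang \cite{CY26} constructed global solutions and invariant measures on metric measure spaces from heat kernel bounds.

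\medskip

Our proof has two ingredients. Write $u=X+v$, where $X$ solves the linear equation. Suppose that $|v|\le R$ on a time interval of length $R^{-2}$, with $R$ large, so that the noise terms have little time to act. Add $R^2v$ to both sides of the equation. Since $|R^2v-v^3|\le R^3/2$ and $e^{-t\HH}$ preserves positivity, Duhamel's formula gives $|v|\le 3R/4$ at the end of the interval. This yields a bound independent of the initial condition. Reducing such a bound to a short interval on which the noise is small is the strategy of Chevyrev and Gubinelli \cite{CG25}, who treat very general equations for the heat operator, following the $L^\infty$ estimates of Moinat and Weber \cite{MoW20}. Here the added mass replaces their comparison with the noiseless equation, and $\HH$ enters only through its semigroup.

The second ingredient compares two initial conditions $\phi$ and $\psi$. Let $V(t,\theta)$ be the value of $v$ at time $t$ when it starts from $\phi+\theta(\psi-\phi)$, and let $\theta_t$ increase from $0$ to $1$. The path $t\mapsto V(t,\theta_t)$ starts at $\phi$ and ends on the solution started from $\psi$. By the chain rule it solves the same equation with the extra force
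\[
g_t=\dot\theta_t\,\partial_\theta V(t,\theta_t).
\]
This force is adapted and is a function in space, so it can be absorbed in the noise. We let $\theta$ reach $1$ before the local existence time, so that $g$ is controlled by the contraction mapping argument alone. Girsanov's theorem then bounds the relative entropy of $P_t^*\delta_\psi$ with respect to $P_t^*\delta_\phi$. For nearby points this bound gives the strong Feller property, and for distant points it gives Doeblin's condition.

This is a coupling by change of measure in the sense of \cite{ATW06,W13}, and the entropy bound is equivalent to a log-Harnack inequality \cite{RW10}. The force $g$ is a finite version of the infinitesimal shift behind the Bismut--Elworthy--Li formula \cite{Bi84,EL94}, and localizing such a shift with an adapted clock is an idea of Thalmaier \cite{Th97}. For singular equations, Hairer and Mattingly \cite{HM18} also trade a change of initial condition for a shift of the noise. The closest work to this step is that of Bailleul \cite{Ba23}, who uses a coupling to prove uniqueness of the invariant measure and the strong Feller property for $\Phi^4_3$ on manifolds, without a support theorem. His coupling adds a feedback drift and needs a priori estimates for the modified equation. Ours is assembled from solutions of the original equation, so there is no second equation to solve.

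\medskip

Section \ref{Sec:Wick} constructs the Wick powers and describes how they behave under shifts. Section \ref{Sec:GWP} proves the a priori bound and global well-posedness. Section \ref{Sec:Feller} contains the Markov property, the entropy bound and the strong Feller property, and \eqref{main} is Theorem \ref{Thm:main} in Section \ref{Sec:ergodicity}. The appendices collect the standard facts we use about $e^{-t\HH}$, Besov spaces and entropy.

\section{Wick powers and shifts of the noise}\label{Sec:Wick}

We write $\CC^\alpha$ for the closure of the smooth functions in $B^\alpha_{\infty,\infty}(\T^2)$, with norm $\|\cdot\|_\alpha$. We fix $\eps\in(0,\frac23)$ and a number $\kappa>0$ such that
\begin{equation}\label{param}
\kappa\le\min\Big(\frac\eps2,\frac1{14}\Big)\quad\text{and}\quad3\beta+\kappa<1,\qquad\text{where}\quad\beta=\frac\eps2+\kappa,
\end{equation}
and we set $q=1/\kappa$. Constants may depend on $\xi$, $\eps$, $\kappa$ and the exponents involved.

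Let $0<\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $\HH$, let $(e_k)$ be an orthonormal basis of eigenfunctions, and let $\Pi_N$ be the projection on $e_0,\dots,e_N$. Set $S_t=e^{-t\HH}$. All that we need about $\HH$ is in Proposition \ref{Prop:H}. Write $\zeta=\partial_tW$ for a cylindrical Wiener process $W$, and let $\F_t$ be the completed $\sigma$-field generated by its increments on $[0,t]$. Define
\[
Z_t=\sqrt2\int_{-\infty}^tS_{t-s}\de W_s,\qquad X_t=\sqrt2\int_0^tS_{t-s}\de W_s=Z_t-S_tZ_0.
\]
The process $Z$ is stationary, and $\Pi_NZ_t$ has pointwise variance $\sigma_N=\sum_{k\le N}\lambda_k^{-1}e_k^2$.

Let $H_n(\cdot,\sigma)$ be the monic Hermite polynomials with variance $\sigma$. Denote by $\A$ the Borel set of those $f\in\CC^{-\kappa}$ for which $\Pi_Nf\to f$ in $\CC^{-\kappa}$ and the limits
\[
\Wick{f^n}=\lim_{N\to\infty}H_n(\Pi_Nf,\sigma_N),\qquad n\le3,
\]
exist in $\CC^{-\kappa}$. We set $\widehat f=(f,\Wick{f^2},\Wick{f^3})$ for $f\in\A$, and $\widehat f=0$ otherwise. For $v\in\CC^{2\kappa}$ and $\z=(z_1,z_2,z_3)\in(\CC^{-\kappa})^3$, let
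\[
F(v,\z)=v^3+3v^2z_1+3vz_2+z_3,\qquad|\z|=1+\|z_1\|_{-\kappa}+\|z_2\|_{-\kappa}+\|z_3\|_{-\kappa}.
\]
Finally, call $h\in\CC^{2\kappa}$ \emph{regular} if $\Pi_Nh\to h$ in $\CC^{2\kappa}$.

\begin{lem}\label{Lem:shift}
\textup{(i)} If $f\in\A$ and $h$ is regular, then $f+h\in\A$ and, for all $v\in\CC^{2\kappa}$,
\begin{equation}\label{shift}
\Wick{(f+h)^n}=\sum_{k=0}^n\binom nkh^k\,\Wick{f^{n-k}},\qquad F(v,\widehat{f+h})=F(v+h,\widehat f\,).
\end{equation}
\textup{(ii)} If $f\in\CC^{-\kappa}$, then $S_tf$ is regular for every $t>0$. If $g\in L^1_{\rm loc}(\R_+,L^2)$, then $\int_0^tS_{t-s}g_s\de s$ is regular for almost every $t$.
\end{lem}

\begin{proof}
For (i), take $a=\Pi_Nf$ and $b=\Pi_Nh$ in the identity $H_n(a+b,\sigma)=\sum_k\binom nkb^kH_{n-k}(a,\sigma)$, and pass to the limit with the product estimate \eqref{product}. The second formula follows from the first by expanding.

For (ii), Proposition \ref{Prop:H} gives $\|S_t\|_{L^2\to\CC^{2\kappa}}\lesssim t^{-1/2-\kappa}$. The projection $\Pi_N$ commutes with $S_t$ and tends strongly to the identity in $L^2$. This proves the first claim, since $S_{t/2}f\in L^2$. The second follows by dominated convergence whenever $\int_0^t(t-s)^{-1/2-\kappa}\|g_s\|_{L^2}\de s<\infty$, which holds for almost every $t$ by Fubini's theorem.
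\end{proof}

The next statement is known \cite{EMR24}. We include a proof for the cutoff $\Pi_N$.

\begin{prop}\label{Prop:Wick}
For each $t$, almost surely $Z_t\in\A$, and $\E\|\Wick{Z_t^n}\|_{-\eta}^p<\infty$ for all $n\le3$, $\eta>0$ and $p\ge1$. Moreover $Z$ has a version that is continuous in $\CC^{-\kappa}$.
\end{prop}

\begin{proof}
For a finitely supported sequence $m$, let $G_m(x,y)=\sum_km_k\lambda_k^{-1}e_k(x)e_k(y)$. We claim that, for $2\le r<\infty$,
\begin{equation}\label{Green}
\sup_x\|G_m(x,\cdot)\|_{L^r}\lesssim[m]_r:=\sup_k\lambda_k^{-1/(2r)}|m_k|.
\end{equation}
The left-hand side is the $L^{r'}\to L^\infty$ norm of $\int_0^\infty S_{t/3}(JS_{t/3})S_{t/3}\de t$, where $Je_k=m_ke_k$. By \eqref{ultra}, interpolation and duality, the right factor maps $L^{r'}$ to $L^2$ with norm $\lesssim t^{1/r-1/2}$. The middle factor has norm $\lesssim t^{-1/(2r)}[m]_r$ on $L^2$. The left factor maps $L^2$ to $L^\infty$ with norm $\lesssim t^{-1/2}e^{-\lambda_0t/6}$. The product of these bounds is integrable, which proves \eqref{Green}.

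Next, let $D$ be a random function in a Wiener chaos of order $1$, $2$ or $3$, with covariance $\Gamma$. The Littlewood--Paley block $\Delta_j$ has a kernel of size $O(1)$ in $L^1$ and $O(2^{2j/r})$ in $L^{r'}$, so $\E|\Delta_jD(x)|^2\lesssim2^{2j/r}\sup_y\|\Gamma(y,\cdot)\|_{L^r}$. For $p\ge r$, hypercontractivity and the embedding $B^{-2/r}_{p,p}\subset\CC^{-4/r}$ give
\begin{equation}\label{chaos}
\big(\E\|D\|_{-4/r}^p\big)^{1/p}\lesssim\sup_y\|\Gamma(y,\cdot)\|_{L^r}^{1/2}.
\end{equation}

Take $D=H_n(\Pi_NZ_t,\sigma_N)-H_n(\Pi_MZ_t,\sigma_M)$ with $1\le M<N$. Then $\Gamma=n!\,(G_N^n-G_M^n)$, where $G_N$ corresponds to $m_k=\mathbf 1_{k\le N}$. By H\"older's inequality, \eqref{Green} with exponent $3r$, and $\lambda_M\gtrsim M$, the right-hand side of \eqref{chaos} is $\lesssim M^{-1/(12r)}$. Since $r$ and $p\ge r$ are arbitrary, $H_n(\Pi_NZ_t,\sigma_N)$ converges in every $L^p(\Omega,\CC^{-\eta})$, and almost surely by the Borel--Cantelli lemma.

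Finally take $D=\Pi_N(Z_t-Z_s)$. Then $\Gamma=G_m$ with $m_k=2(1-e^{-\lambda_k|t-s|})\mathbf 1_{k\le N}$, and $[m]_r\lesssim|t-s|^{1/(2r)}$. Let $N\to\infty$ in \eqref{chaos} and apply Kolmogorov's criterion.
\end{proof}

Call a path $Y\in C(\R_+,\CC^{-\kappa})$ with $Y_0=0$ \emph{admissible} if $Y_t\in\A$ for almost every $t$ and $|\widehat Y|\in L^q_{\rm loc}(\R_+)$.

\begin{cor}\label{Cor:X}
The path $X$ is almost surely admissible. For all $p\ge1$ and $T>0$,
\begin{equation}\label{momentX}
\E|\widehat X_t|^p\lesssim t^{-1/4},\qquad0<t\le T.
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{Lem:shift} with $f=Z_t$ and $h=-S_tZ_0$. For $0<\eta\le\kappa$ we have $\|h\|_{2\eta}\lesssim t^{-3\eta/2}\|Z_0\|_{-\eta}$, so \eqref{shift}, \eqref{product} and stationarity give $\E|\widehat X_t|^p\lesssim t^{-9\eta p/2}$. Choose $\eta$ small. Admissibility follows by Fubini's theorem.
\end{proof}

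\section{Global well-posedness}\label{Sec:GWP}

Following \cite{DD03}, we look for $u$ in the form $X+v$, where $v$ solves
\begin{equation}\label{mild}
v_t=S_t\phi-\int_0^tS_{t-s}F(v_s,\z_s)\de s
\end{equation}
with $\z=\widehat X$. In this section $\phi\in\CC^{-\eps}$ and $\z\in L^q_{\rm loc}(\R_+,(\CC^{-\kappa})^3)$ are arbitrary and deterministic. Let $E_T$ be the Banach space of continuous maps $v:(0,T]\to\CC^{2\kappa}$ such that
\[
\|v\|_{E_T}=\sup_{0<t\le T}t^\beta\|v_t\|_{2\kappa}<\infty.
\]
A \emph{solution on $[0,T]$} is an element of $E_T$ that satisfies \eqref{mild}. Solutions can be restarted: $v_{s+\cdot}$ solves \eqref{mild} with data $(v_s,\z_{s+\cdot})$. Set $K_T=\big(\int_0^T|\z_s|^q\de s\big)^{1/q}$. By H\"older's inequality,
\begin{equation}\label{Holder}
\int_0^t(t-s)^{-a}s^{-b}|\z_s|\de s\lesssim t^{1-\kappa-a-b}K_t\qquad\text{for }0\le a,b<1-\kappa.
\end{equation}

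\subsection{Local solutions}

\begin{prop}\label{Prop:local}
Equation \eqref{mild} has at most one solution on any interval $[0,T]$. There is a constant $C_0\ge1$ such that, if
\begin{equation}\label{small}
R\ge1,\qquad\|\phi\|_{-\eps}<R,\qquad C_0R^2K_T\le1,
\end{equation}
then it has a solution on $[0,T]$. Under \eqref{small}, the map $(\phi,\z)\mapsto v\in E_T$ is continuous, it is $C^1$ in $\phi$, and $\|D_\phi v\|_{\CC^{-\eps}\to E_T}\le C_0$.
\end{prop}

\begin{proof}
Let $T\le1$, as is forced by \eqref{small} since $|\z|\ge1$. Denote by $I(v)$ the integral in \eqref{mild}. The product estimate gives $\|F(v_s,\z_s)\|_{-\kappa}\lesssim(1+\|v\|_{E_T})^3s^{-3\beta}|\z_s|$. By \eqref{Schauder}, \eqref{Holder} and \eqref{param},
\begin{equation}\label{Duhamel}
t^{(\alpha+\eps)/2}\|I(v)_t\|_\alpha\lesssim K_T(1+\|v\|_{E_T})^3\qquad\text{for }2\kappa\le\alpha<1.
\end{equation}
Since $F(v,\z)$ is integrable in $\CC^{-\kappa}$, the path $I(v)$ is continuous on $[0,T]$ in $\CC^{-\kappa}$, hence on $(0,T]$ in each $\CC^\alpha$ by interpolation. Thus $I$ is a polynomial map from $E_T$ to itself, continuous in $\z$, and the same computation gives
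\begin{equation}\label{DI}
\|DI(v)\|_{E_T\to E_T}\lesssim K_T(1+\|v\|_{E_T})^2.
\end{equation}
Also $\|S_\cdot\phi\|_{E_T}\le c\|\phi\|_{-\eps}$ for some $c\ge1$. If $C_0$ is large, \eqref{small} makes $v\mapsto S_\cdot\phi-I(v)$ a $\frac12$-contraction of the ball of radius $2cR$. The fixed point depends continuously on the data. By the implicit function theorem it is $C^1$ in $\phi$, with derivative $(1+DI(v))^{-1}S_\cdot$ of norm at most $2c$.

Any two solutions agree for a short time by \eqref{DI}, because $K_T\to0$ as $T\to0$. Restarting at the last time up to which they agree proves uniqueness.
\end{proof}

\subsection{Coming down from infinity}

\begin{lem}\label{Lem:step}
There is a constant $C_1\ge2$ with the following property. Let $K\ge1$, $R\ge C_1K^2$ and $\tau=R^{-2}$. Let $v\in C([0,\tau],\CC^{2\kappa})$ be a solution, and assume that $K_\tau\le K$ and $\|v_t\|_{L^\infty}\le R$ on $[0,\tau]$. Then $\|v_\tau\|_{L^\infty}\le\frac34R$.
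\end{lem}

\begin{proof}
We first check that the noise terms $Q=F(v,\z)-v^3$ are negligible. Set
\[
N=R+\sup_{t\le\tau}t^\kappa\|v_t\|_{2\kappa},\qquad J=\sup_{t\le\tau}\int_0^t\|S_{t-s}Q_s\|_{2\kappa}\de s.
\]
By \eqref{product}, $\|Q_s\|_{-\kappa}\lesssim RNs^{-\kappa}|\z_s|$. Using \eqref{Schauder}, \eqref{Holder} and $7\kappa\le\frac12$, we get
\[
J\lesssim RNK\tau^{1-7\kappa/2}\le NKR^{-1/2}\le C_1^{-1/2}N.
\]
On the other hand, \eqref{mild} and the bound $\|S_tf\|_{2\kappa}\lesssim t^{-\kappa}\|f\|_{L^\infty}$ give $N\lesssim R+\tau R^3+J=2R+J$. For $C_1$ large it follows that $N\lesssim R$, and hence $J\lesssim C_1^{-1/2}R$.

Now add $R^2v$ to both sides of the equation. As one checks on each eigenfunction,
\[
v_\tau=e^{-1}S_\tau v_0+\int_0^\tau e^{-R^2(\tau-s)}S_{\tau-s}\big(R^2v_s-v_s^3-Q_s\big)\de s.
\]
For $|a|\le R$ we have $|R^2a-a^3|\le R^3/2$. Since $S_t$ preserves positivity, its norm on $L^\infty$ is at most $\ell=\sup_{t\le\tau}\|S_t1\|_{L^\infty}$ for $t\le\tau$. Therefore
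\[
\|v_\tau\|_{L^\infty}\le\ell\Big(e^{-1}+\frac{1-e^{-1}}2\Big)R+CJ\le\big(0.7\,\ell+C'C_1^{-1/2}\big)R.
\]
As $C_1\to\infty$ we have $\tau\le C_1^{-2}\to0$, so $\ell\to1$ by strong continuity of $S$ on $\CC^{2\kappa}$. The last factor is thus at most $\frac34$ for $C_1$ large.
\end{proof}

\begin{prop}\label{Prop:CDI}
Every solution on $[0,T]$ with $T\le1$ satisfies
\begin{equation}\label{CDI}
\sup_{0<t\le T}\sqrt t\,\|v_t\|_{L^\infty}\le C_1(1\vee K_T)^2.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be the left-hand side, which is finite because $\beta<\frac12$. Suppose that $\Lambda>C_1(1\vee K_T)^2$. Given $t\in(0,T]$, set $R=\frac54\Lambda/\sqrt t$, so that $R\ge\Lambda\ge2$. The interval $[t-R^{-2},t]$ is contained in $[\frac{16}{25}t,t]$, and on it $\|v_s\|_{L^\infty}\le\Lambda/\sqrt s\le R$. Lemma \ref{Lem:step} applied on this interval gives $\sqrt t\,\|v_t\|_{L^\infty}\le\frac{15}{16}\Lambda$. Taking the supremum over $t$ yields a contradiction.
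\end{proof}

\subsection{Global solutions}

\begin{thm}\label{Thm:GWP}
Equation \eqref{mild} has a unique global solution $v(\cdot\,;\phi,\z)$. It belongs to $C(\R_+,\CC^{-\eps})$ and satisfies \eqref{CDI}. For each $t>0$, its value $v(t;\phi,\z)\in\CC^{2\kappa}$ is a continuous function of $\phi$ and of the restriction of $\z$ to $[0,t]$.
\end{thm}

\begin{proof}
Suppose that the maximal existence time $T^*$ is finite. Proposition \ref{Prop:CDI}, applied after restarting at a time close to $T^*$, shows that $\|v_t\|_{L^\infty}$ stays bounded as $t\uparrow T^*$. Proposition \ref{Prop:local} then extends the solution from any such $t$ by an amount independent of $t$, a contradiction. Continuity in time was shown in the proof of Proposition \ref{Prop:local}. For continuity in the data, split $[0,t]$ into finitely many intervals on which \eqref{small} holds with strict inequalities.
\end{proof}

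For an admissible path $Y$, set
\[
U_t(\phi,Y)=Y_t+v(t;\phi,\widehat Y).
\]
This is a Borel function of $\phi$ and of the restriction of $Y$ to $[0,t]$. The solution of \eqref{SQE} started from $\phi$ is
\[
u(t;\phi)=U_t(\phi,X).
\]
It is adapted, continuous in $\CC^{-\eps}$, and defined for all $\phi$ and $t$ on a single event of probability one.

\begin{rem}
This is the solution studied in \cite{EM25}. There the Wick powers of $X$ are defined from those of $Z$ by the binomial formula \eqref{shift}, and $v$ is required to be bounded in $\CC^{-\eps}$ with $t^{(\alpha+\eps)/2}\|v_t\|_\alpha$ bounded, for some $\alpha\in(\eps,1)$. That class is contained in $E_T$ by interpolation, and it contains our solution by \eqref{Duhamel}. Working with the closure of the smooth functions loses nothing, since $B^{-\eps}_{\infty,\infty}\subset\CC^{-\eps'}$ for $\eps'>\eps$.
\end{rem}

\section{Entropy bound and strong Feller property}\label{Sec:Feller}

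\subsection{The Markov semigroup}

For a bounded Borel function $\Phi$ on $\CC^{-\eps}$, set $P_t\Phi(\phi)=\E\,\Phi(u(t;\phi))$. Thus $P_t^*\delta_\phi$ is the law of $u(t;\phi)$.

\begin{prop}\label{Prop:Markov}
For all $s,t\ge0$ we have $\E[\Phi(u(s+t;\phi))\,|\,\F_s]=P_t\Phi(u(s;\phi))$. Moreover, for every $p\ge1$,
\begin{equation}\label{moments}
\sup_{\phi\in\CC^{-\eps}}\ \sup_{t>0}\ (1\wedge t)^{p/2}\,\E\|u(t;\phi)\|_{-\eps}^p<\infty.
\end{equation}
\end{prop}

\begin{proof}
The path $X'_t=X_{s+t}-S_tX_s$ has the law of $X$ and is independent of $\F_s$. Let $v=v(\cdot\,;\phi,\widehat X)$ and $w_t=v_{s+t}+S_tX_s$. By Lemma \ref{Lem:shift}, $F(v_{s+t},\widehat X_{s+t})=F(w_t,\widehat{X'_t})$ for almost every $t$. Hence $w$ solves \eqref{mild} with data $(u(s;\phi),\widehat{X'})$. By uniqueness $u(s+t;\phi)=U_t(u(s;\phi),X')$, which gives the Markov property.

For $t\le1$, the bound \eqref{moments} follows from \eqref{CDI} and \eqref{momentX}, which shows in particular that $K_1$ has moments of all orders. For $t>1$, apply the Markov property at time $t-1$.
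\end{proof}

\subsection{Sliding the initial condition}

We use the following form of Girsanov's theorem, which goes back to F\"ollmer \cite{Fo85}; see also \cite{Le13}. The notation $\Ent$ stands for relative entropy.

\begin{lem}\label{Lem:Girsanov}
Let $g$ be a progressively measurable process that vanishes after time $1$ and satisfies $\E\int_0^1\|g_s\|_{2\kappa}^2\de s<\infty$. Let $h_t=\int_0^tS_{t-s}g_s\de s$. Then $X+h$ is almost surely admissible, and
\[
\Ent\big(\Law(X+h)\,\big|\,\Law(X)\big)\le\frac14\,\E\int_0^1\|g_s\|_{L^2}^2\de s.
\]
\end{lem}

\begin{proof}
The path $h$ is continuous in $\CC^{2\kappa}$, so admissibility follows from Lemma \ref{Lem:shift}. The path $X+h$ is the stochastic convolution associated with $W+2^{-1/2}\int_0^\cdot g_s\de s$. Suppose first that $\int_0^1\|g_s\|_{L^2}^2\de s$ is bounded, and define
\[
\frac{\mathrm d\QQ}{\mathrm d\PP}=\exp\Big(-\frac1{\sqrt2}\int_0^1\langle g_s,\mathrm dW_s\rangle-\frac14\int_0^1\|g_s\|_{L^2}^2\de s\Big).
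\]
By Girsanov's theorem, the law of $X+h$ under $\QQ$ is the law of $X$ under $\PP$. The entropy in the statement is therefore at most $\Ent(\PP\,|\,\QQ)=\frac14\E\int_0^1\|g_s\|_{L^2}^2\de s$. In general, stop $g$ when $\int_0^t\|g_s\|_{L^2}^2\de s$ reaches $n$, let $n\to\infty$, and use the lower semicontinuity of entropy.
\end{proof}

\begin{thm}\label{Thm:entropy}
Let $T\in(0,1]$ and $\phi,\psi\in\CC^{-\eps}$, and set $R=1+\|\phi\|_{-\eps}+\|\psi\|_{-\eps}$. Then
\[
\Ent\big(P_T^*\delta_\psi\,\big|\,P_T^*\delta_\phi\big)\lesssim\big(T^{-1-2\beta}+R^{4q}\big)\|\psi-\phi\|_{-\eps}^2.
\]
\end{thm}

\begin{proof}
Let $\phi_\theta=\phi+\theta(\psi-\phi)$ and $V(t,\theta)=v(t;\phi_\theta,\widehat X)$. Define an adapted clock by
\[
a_t=T^{-1}+\big(C_0R^2|\widehat X_t|\big)^q,\qquad\theta_t=1\wedge\int_0^ta_s\de s,\qquad\tau=\inf\{t:\theta_t=1\}.
\]
Then $\tau\le T$ and $C_0R^2K_\tau\le1$. By Proposition \ref{Prop:local}, the map $\theta\mapsto V(\cdot,\theta)$ is $C^1$ from $[0,1]$ to $E_\tau$, and $\|\partial_\theta V(t,\theta)\|_{2\kappa}\le C_0t^{-\beta}\|\psi-\phi\|_{-\eps}$ for $t\le\tau$. Set
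\[
g_t=\mathbf 1_{t<\tau}\,a_t\,\partial_\theta V(t,\theta_t),\qquad h_t=\int_0^tS_{t-s}g_s\de s.
\]
The process $g$ is progressively measurable, because $V$ is adapted and jointly continuous and $\partial_\theta V$ is a limit of its difference quotients. By \eqref{momentX}, $\E a_t^2\lesssim T^{-2}+R^{4q}t^{-1/4}$. Since $2\beta+\frac14<1$, we obtain
\begin{equation}\label{energy}
\E\int_0^1\|g_t\|_{2\kappa}^2\de t\lesssim\|\psi-\phi\|_{-\eps}^2\int_0^Tt^{-2\beta}\,\E a_t^2\de t\lesssim\big(T^{-1-2\beta}+R^{4q}\big)\|\psi-\phi\|_{-\eps}^2.
\end{equation}

We claim that $w_t=V(t,\theta_t)$ satisfies
\begin{equation}\label{forced}
w_t=S_t\phi-\int_0^tS_{t-s}F(w_s,\widehat X_s)\de s+h_t.
\end{equation}
This is the chain rule, which we verify in mild form. Write $f(s,\theta)=F(V(s,\theta),\widehat X_s)$. Then
\[
\phi_{\theta_t}=\phi+\int_0^t(\psi-\phi)\de\theta_r,\qquad f(s,\theta_t)=f(s,\theta_s)+\int_s^t\partial_\theta f(s,\theta_r)\de\theta_r.
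\]
The measure $\mathrm d\theta_r=\mathbf 1_{r<\tau}a_r\de r$ is carried by $[0,\tau]$, so derivatives occur only for $s\le\tau$. There $\|\partial_\theta f(s,\theta)\|_{-\kappa}$ is bounded, uniformly in $\theta$, by a multiple of the integrable function $s^{-3\beta}|\widehat X_s|$. We may thus insert both identities in the equation for $V(t,\theta_t)$ and apply Fubini's theorem:
\[
w_t=S_t\phi-\int_0^tS_{t-s}f(s,\theta_s)\de s+\int_0^tS_{t-r}\Big[S_r(\psi-\phi)-\int_0^rS_{r-s}\,\partial_\theta f(s,\theta_r)\de s\Big]\de\theta_r.
\]
Differentiating \eqref{mild} in $\theta$ shows that the bracket equals $\partial_\theta V(r,\theta_r)$. This proves \eqref{forced}.

By Lemma \ref{Lem:shift}, $F(w_s,\widehat X_s)=F(w_s-h_s,\widehat{X_s+h_s})$ for almost every $s$. So \eqref{forced} says that $w-h$ is the solution of \eqref{mild} with data $(\phi,\widehat{X+h})$. Since $\theta_T=1$, we get
\[
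U_T(\phi,X+h)=X_T+w_T=X_T+V(T,1)=u(T;\psi).
\]
Thus $P_T^*\delta_\psi$ and $P_T^*\delta_\phi$ are the images of $\Law(X+h)$ and $\Law(X)$ under the same map $U_T(\phi,\cdot)$. Taking images does not increase entropy, so Lemma \ref{Lem:Girsanov} and \eqref{energy} conclude the proof.
\end{proof}

\begin{cor}\label{Cor:Feller}
The semigroup is strong Feller. More precisely, with $R$ as above, every bounded Borel function $\Phi$ and every $t>0$ satisfy
\[
|P_t\Phi(\psi)-P_t\Phi(\phi)|\lesssim\sup|\Phi|\,\big(t^{-1/2-\beta}+R^{2q}\big)\|\psi-\phi\|_{-\eps}.
\]
\end{cor}

\begin{proof}
For $t\le1$, combine Theorem \ref{Thm:entropy} with the first inequality in \eqref{PinskerBH}. For $t>1$, write $P_t\Phi=P_1(P_{t-1}\Phi)$.
\end{proof}

\section{Exponential ergodicity}\label{Sec:ergodicity}

\begin{prop}\label{Prop:Doeblin}
For every $t_0>0$ there is $\lambda\in(0,1)$ such that
\[
\|P_{t_0}^*\delta_\phi-P_{t_0}^*\delta_\psi\|_{\TV}\le1-\lambda\qquad\text{for all }\phi,\psi\in\CC^{-\eps}.
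\]
\end{prop}

\begin{proof}
Write $t_0=s+T$ with $s>0$ and $T\in(0,1]$. By \eqref{moments}, there is a ball $B\subset\CC^{-\eps}$ such that $P_s^*\delta_\phi(B)\ge\frac12$ for every $\phi$. By Theorem \ref{Thm:entropy}, $\Ent(P_T^*\delta_{\psi'}\,|\,P_T^*\delta_{\phi'})$ is bounded by a constant $M$ for $\phi',\psi'\in B$. The second inequality in \eqref{PinskerBH} gives $\|P_T^*\delta_{\phi'}-P_T^*\delta_{\psi'}\|_{\TV}\le1-\frac12e^{-M}$ for such pairs. Hence
\[
\|P_{t_0}^*\delta_\phi-P_{t_0}^*\delta_\psi\|_{\TV}\le\iint\|P_T^*\delta_{\phi'}-P_T^*\delta_{\psi'}\|_{\TV}\,P_s^*\delta_\phi(\mathrm d\phi')\,P_s^*\delta_\psi(\mathrm d\psi')\le1-\tfrac18e^{-M}.\qedhere
\]
\end{proof}

\begin{thm}\label{Thm:main}
Let $0<\eps<\frac23$. The semigroup $(P_t)_{t\ge0}$ has a unique invariant probability measure $\mu$ on $\CC^{-\eps}$. For every $t_0>0$ there is $\lambda\in(0,1)$ such that
\[
\|P_t^*\nu-\mu\|_{\TV}\le(1-\lambda)^{\lfloor t/t_0\rfloor}\|\nu-\mu\|_{\TV}
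\]
for all $t\ge0$ and all probability measures $\nu$ on $\CC^{-\eps}$. In particular \eqref{main} holds.
\end{thm}

\begin{proof}
Given probability measures $\nu$ and $\nu'$, write $\nu-\nu'=\|\nu-\nu'\|_{\TV}(\nu_+-\nu_-)$ with probability measures $\nu_\pm$. Integrating Proposition \ref{Prop:Doeblin} against $\nu_+\otimes\nu_-$ gives
\[
\|P_{t_0}^*\nu-P_{t_0}^*\nu'\|_{\TV}\le(1-\lambda)\|\nu-\nu'\|_{\TV}.
\]
The probability measures form a complete space for total variation, so $P_{t_0}^*$ has a unique fixed point $\mu$. For each $t$, the measure $P_t^*\mu$ is also fixed by $P_{t_0}^*$, so it equals $\mu$. Thus $\mu$ is invariant, and it is the only invariant probability measure. The estimate follows by iteration, since no $P_t^*$ increases total variation.
\end{proof}

\begin{rem}
The constant added to $\HH$ plays no role. An extra linear term in \eqref{SQE} amounts to adding a constant to $\sigma_N$, which preserves Lemma \ref{Lem:shift} and Corollary \ref{Cor:X}. The proof also applies verbatim to $\HH=1-\Delta$, where it gives the exponential mixing theorem of \cite{TW18}.
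\end{rem}

\appendix

\section{The Anderson heat semigroup}

We take the construction of $\HH$ as known \cite{AC15,La19,BDM25}, in the following form. Let $\xi_\delta$ be a mollification of $\xi$, and let $\rho_\delta=-(1-\Delta)^{-1}\xi_\delta$. There are constants $c_\delta$ and a sequence $\delta\to0$ along which, almost surely, the following two statements hold.
\begin{itemize}
\item The semigroups of $\HH_\delta=-\Delta+\xi_\delta+c_\delta$ converge strongly in $L^2$ to that of a self-adjoint operator $\HH$ with compact resolvent.
\item For every $\eta>0$, the functions $\rho_\delta$ converge in $\CC^{1-\eta}$ to a limit $\rho$, and $|\nabla\rho_\delta|^2-c_\delta$ converges in $\CC^{-\eta}$; see \cite{HL15,DW18}.
\end{itemize}
We add a constant to $c_\delta$ so that $\lambda_0>0$. The bounds below are the usual Schauder and heat kernel estimates for $\HH$ \cite{BDM25}. For completeness we derive them with the exponential transform of Hairer and Labb\'e \cite{HL15}.

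\begin{prop}\label{Prop:H}
The semigroup $S_t=e^{-t\HH}$ preserves positivity, and it is strongly continuous on $\CC^\alpha$ for $|\alpha|<1$. For $-1<\alpha\le\gamma<1$ and $t$ in a bounded interval,
\begin{equation}\label{Schauder}
\|S_tf\|_\gamma\lesssim t^{-(\gamma-\alpha)/2}\|f\|_\alpha.
\end{equation}
For all $t>0$,
\begin{equation}\label{ultra}
\|S_t\|_{L^2\to L^\infty}\lesssim t^{-1/2}e^{-\lambda_0t/2}.
\end{equation}
Moreover $e_k\in\CC^\gamma$ for all $\gamma<1$, and $\lambda_N\gtrsim N$.
\end{prop}

\begin{proof}
Positivity holds for $e^{-t\HH_\delta}$ and passes to the limit. For smooth $f$, the function $w_t=e^{-\rho_\delta}e^{-t\HH_\delta}f$ solves
\[
\partial_tw-\Delta w=2\nabla\rho_\delta\cdot\nabla w+\big(|\nabla\rho_\delta|^2-c_\delta+\rho_\delta\big)w.
\]
Take $\eta\in(0,\frac14)$ with $|\alpha|,|\gamma|<1-3\eta$. By \eqref{product}, uniformly in $\delta$, the right-hand side has $\CC^{-\eta}$ norm $\lesssim\|w\|_{1+2\eta}$, and multiplication by $e^{\pm\rho_\delta}$ is bounded on $\CC^\alpha$ and $\CC^\gamma$. Duhamel's formula and the singular Gronwall lemma give $\|w_t\|_{1+2\eta}\lesssim t^{-(1+2\eta-\alpha)/2}\|f\|_\alpha$. Inserting this in Duhamel's formula again gives $\|w_t-e^{t\Delta}w_0\|_\gamma\lesssim t^{(\eta-\gamma+\alpha)/2}\|f\|_\alpha$. In the limit $\delta\to0$,
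\[
\|S_tf-e^{\rho}e^{t\Delta}(e^{-\rho}f)\|_\gamma\lesssim t^{\eta/2}\,t^{-(\gamma-\alpha)/2}\|f\|_\alpha.
\]
So \eqref{Schauder} and strong continuity follow from the same properties of $e^{t\Delta}$.

We have $L^4\subset\CC^{-1/2}$ and $\|f\|_{L^\infty}^2\lesssim\|f\|_{-1/2}\|f\|_{1/2}$. Hence \eqref{Schauder} gives $\|S_t\|_{L^4\to L^\infty}\lesssim t^{-1/4}$ for $t\le1$. The same bound holds from $L^1$ to $L^{4/3}$ by duality, and then from $L^2$ to $L^4$ by the Riesz--Thorin theorem. Composing gives \eqref{ultra} for $t\le1$, and for $t>1$ we write $S_t=S_1S_{t-1}$. The regularity of $e_k=e^{\lambda_k}S_1e_k$ follows. Finally, \eqref{ultra} bounds the Hilbert--Schmidt norm of $S_t$, so $\sum_ke^{-2t\lambda_k}\lesssim t^{-1}$. Taking $t=1/\lambda_N$ gives $\lambda_N\gtrsim N$.
\end{proof}

\section{Besov spaces and entropy}

With $\Delta_j$ the Littlewood--Paley blocks, $\|f\|_\alpha=\sup_j2^{j\alpha}\|\Delta_jf\|_{L^\infty}$. We use the following facts from \cite[Chapter 2]{BCD11}. For $p<\infty$ the space $B^{\alpha+2/p}_{p,p}$ embeds in $\CC^\alpha$. We have $\|f\|_0\lesssim\|f\|_{L^\infty}\lesssim\|f\|_\gamma$ for $\gamma>0$, and $\log\|f\|_\alpha$ is convex in $\alpha$. The heat semigroup $e^{t\Delta}$ satisfies \eqref{Schauder} for all $\alpha\le\gamma$. For $\alpha\le\gamma$ with $\alpha+\gamma>0$,
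\begin{equation}\label{product}
\|fg\|_\alpha\lesssim\|f\|_\alpha\|g\|_\gamma,\qquad\|g^2\|_\gamma\lesssim\|g\|_{L^\infty}\|g\|_\gamma.
\end{equation}

For probability measures on a Polish space, set $\|\nu-\nu'\|_{\TV}=\sup_A|\nu(A)-\nu'(A)|$. Set $\Ent(\nu\,|\,\nu')=\int\log\frac{\mathrm d\nu}{\mathrm d\nu'}\de\nu$ if $\nu\ll\nu'$, and $\Ent(\nu\,|\,\nu')=\infty$ otherwise. Relative entropy is lower semicontinuous under weak convergence, and it does not increase when both measures are pushed forward by the same measurable map. The inequalities of Pinsker and of Bretagnolle and Huber \cite[Lemmas 2.5 and 2.6]{Ts09} read
\begin{equation}\label{PinskerBH}
\|\nu-\nu'\|_{\TV}^2\le\tfrac12\Ent(\nu\,|\,\nu'),\qquad\|\nu-\nu'\|_{\TV}\le1-\tfrac12e^{-\Ent(\nu|\nu')}.
\end{equation}

\end{document}
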